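\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\im}{\operatorname{Im}}

\title[Connectedness of isomonodromic families]{Connectedness of isomonodromic families of rank two linear differential equations with apparent singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study second order equations on the Riemann sphere with an irregular pole, $\nu$ further poles and $k$ apparent singularities. For generic monodromy and Stokes data, we prove that any two such equations with the same data and local types are joined by an isomonodromic deformation, provided $k\ge2$ and $k>\nu/2$. The bound does not depend on the orders of the poles. It follows that the tau function of a generic solution of any irregular Garnier system in at least four variables is an irreducible holomorphic function.
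\end{abstract}

\maketitle

\section{Introduction}

Jimbo--Miwa--Ueno \cite{JMU} derived the equations of isomonodromic deformation for irregular connections and attached a tau function to each solution. Malgrange \cite{Ma} and Palmer \cite{Pa} identified its zeros with the jumps of the underlying bundle. In rank two, Heu \cite{He} constructed the universal deformation for arbitrary poles. Using the normal form of Diarra--Loray \cite{DL}, Komyo \cite{Ko} wrote it as a Hamiltonian system in the apparent singularities and their dual parameters. These coordinates exist where the number of apparent singularities is generic, and they break down along the loci where that number drops.

This paper concerns the global structure of those loci. We ask whether two equations with the same monodromy data and the same number $k$ of apparent singularities can be deformed into each other isomonodromically, with $k$ fixed. This is easy when $k$ is at least the number $N$ of deformation parameters. For $k=N-1$ it asks whether the zero divisor of the tau function is irreducible.

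On closed surfaces the question goes back to Gallo--Kapovich--Marden \cite[Problem 12.1.2]{GKM}. Calsamiglia--Deroin--Francaviglia \cite{CDF} proved connectedness for quasi-Fuchsian monodromy, observed that it can fail, and asked for the components in general. Baba \cite{Ba} treated $k=0$ for generic monodromy, and Dinh--Figiel--Teschner \cite{DFT} described locally how apparent singularities disappear. For irregular poles, the image and the local structure of the monodromy map are known \cite{AB,GM,GG}, and the study of its fibres is posed as a problem in \cite{GG}. With a single pole the solutions are single-valued and one can use braid actions on branched coverings, as Eremenko--Gabrielov \cite{EG} do for a spectral problem. In general the monodromy group is not discrete, and a motion of apparent singularities need not be continuable. We control these motions by a maximum principle.

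\subsection{Space of deformation parameters}

We consider equations $y''=Q(x)y$ with $Q$ rational. The \emph{true poles} are $t_1,\dots,t_\nu,\infty$, and $\infty$ is irregular. At an irregular pole, $Q\,dx^2$ has order $r_i+2\ge3$, and we put $n_i=1+\lceil r_i/2\rceil$. The pole is ramified when $r_i$ is odd. At a regular pole we put $n_i=1$ and assume that the exponent difference is not an integer. All other poles are simple apparent singularities, that is, simple critical points of the ratio $f$ of two solutions. Set
\[
r=r_\infty,\qquad D=\sum n_i\cdot t_i+n_\infty\cdot\infty,\qquad N=\deg D-3,
\]
and assume $N\ge0$. We normalize $x$ so that $Q=x^{r-2}+\cdots$ at $\infty$ and $t_1=0$. If $\nu=0$, we require instead that the coefficient of $x^{r-3}$ vanish. The positions $t_i$ and the irregular parts of $Q$ form an affine variety $T$ of dimension $N$. Its universal cover $\widetilde T$ is the space of deformation parameters.

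\subsection{Equations with fixed monodromy data}

Let $S$ be the sphere with a puncture for each regular pole and a boundary circle for each irregular pole. The circle carries $r_i$ \emph{marked points}, one for each Stokes sector, which divide it into \emph{edges}. The monodromy data are the projective monodromy $\rho\colon\pi_1(S)\to\mathrm{PSL}_2(\C)$ and the asymptotic values $\beta(m)$ of $f$ at the lifts of the marked points. They encode the Stokes matrices \cite{AB}.

An \emph{arc} is a simple path between marked points. It is \emph{essential} if it is neither null-homotopic nor homotopic to an edge. We use two conditions.
\begin{itemize}
\item[(G1)] The asymptotic values at the two ends of an arc are distinct, unless the arc is null-homotopic.
\item[(G2)] For $1\le i\le\nu$, the square of the trace of the monodromy around $t_i$ is not in $[4,\infty)$.
\end{itemize}
Both hold outside a countable union of proper real analytic subsets of the space of monodromy data.

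\begin{Def}
Two equations marked by $S$ have the same \emph{type} if punctured neighbourhoods of their true poles are isomorphic, compatibly with the markings and with $f$. For fixed $(\rho,\beta)$ and fixed type, $Z_k$ is the space of marked equations with $k$ apparent singularities.
\end{Def}

The type records the exponents, which $(\rho,\beta)$ determines only modulo integers. The space $Z_k$ is a manifold of dimension $k$, and paths in it are the isomonodromic deformations. The type determines the parity of $k$.

\subsection{Main results}

\begin{Thm}\label{A}
Assume (G1) and (G2). If $k\ge2$ and $k>\nu/2$, then $Z_k$ is connected.
\end{Thm}

An apparent singularity can be created at an irregular pole by a local surgery, which we call attaching a \emph{half-bubble} (Section \ref{surgery}).

\begin{Thm}\label{B}
Assume (G1) and let $k\ge2$. All equations in $Z_k$ that are obtained by attaching a half-bubble lie in one connected component.
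\end{Thm}

So for every $\nu$ and every $k\ge1$, two points of $Z_k$ become connected after the same single apparent singularity is added to both.

Now let $(\cE_t,\nabla_t)_{t\in\widetilde T}$ be an isomonodromic family of rank two and degree zero with poles as above. It corresponds to a solution of an irregular Garnier system in $N$ variables. Its \emph{Malgrange divisor} $\Theta$ is the set where $\cE_t$ is not trivial. Its tau function $\tau\in\mathcal O(\widetilde T)$ is, up to a unit, the canonical section of the determinant line of $\cE_t(-1)$. For unramified poles this is the function of \cite{JMU}, by \cite{Ma,Pa}.

\begin{Thm}\label{C}
Assume (G1) and (G2). If $N\ge4$, or if $N=3$ and $\nu\le3$, then $\Theta$ is a nonempty irreducible hypersurface and $\tau$ is an irreducible element of $\mathcal O(\widetilde T)$.
\end{Thm}

We do not settle whether $Z_k$ is connected for $k=1$ or for $2\le k\le\nu/2$. In the second range, Theorem \ref{B} reduces the question to finding one half-bubble in each component.

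Section 2 sets up the surgeries. In Section 3 we turn apparent singularities into half-bubbles. In Section 4 we connect the resulting equations and prove the theorems. Section 5 gives two examples.

\section{Projective structures with irregular poles}

We first compare types and relate equations to connections. Then we introduce the surgeries and the height functions that control them. An equation together with $f$ is a branched projective structure. We call it a \emph{structure}, and we call its apparent singularities \emph{branch points}. We write $\sigma\sim\sigma'$ when two structures lie in the same component of some $Z_k$. Condition (G1) is assumed throughout.

\subsection{Ends and charges}\label{ends}

We use the description of irregular poles due to Nevanlinna and Elfving \cite{Ne,El}; see also \cite{GM}. A punctured neighbourhood of such a pole is covered by the following domains.
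\begin{itemize}
\item For each marked point $m$ there is a \emph{tract}, on which $f$ is the universal covering of a punctured disc centred at $\beta(m)$.
\item For each edge $a$ there is a \emph{half-plane}, which $\zeta=\log f$ maps biholomorphically onto some $\{\im\zeta>h\}$. Here $f$ is normalized to tend to $0$ and $\infty$ at the ends of $a$.
\end{itemize}
Conversely, an annular end built from $r$ tracts and $r$ half-planes is a pole of order $r+2$.

Let $\sigma,\sigma'$ have the same monodromy data and the same germs at the regular poles. Identify the upper parts of their half-planes. Let $c_m\in\Z$ be the number of extra sheets that the tract of $m$ has in $\sigma'$ between the two neighbouring half-planes. Changing one identification by $2\pi i$ changes $c$ by $1$ at both ends of that edge. So the \emph{charge} $\sum c_m[m]$ is well defined in
\[
A=\Big(\bigoplus_m\Z[m]\Big)\Big/\big\langle [m]+[m'] : m,m'\text{ are the ends of an edge}\big\rangle .
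\]
It vanishes exactly when the types agree, and the types with given regular germs form an $A$-torsor. A circle contributes $\Z$ to $A$ if $r_i$ is even, and $\Z/2$ if $r_i$ is odd. We call the circle even or odd accordingly.

\subsection{Equations and connections}

A line subbundle $\cL$ of a connection $(\cE,\nabla)$ with polar divisor $D$ gives a map $\varphi_\cL\colon T_{\PP}(-D)\to\mathcal Hom(\cL,\cE/\cL)$.

\begin{Lem}\label{conn}
For fixed monodromy data and type, there is an isomonodromic family $(\cE_t,\nabla_t)_{t\in\widetilde T}$ of irreducible connections such that $Z_k$ is the space of pairs $(t,\cL\subset\cE_t)$ for which $\varphi_\cL$ has exactly $k$ zeros, all simple and outside $D$. Moreover:
\begin{enumerate}
\item The critical values of $f$ are local coordinates on $Z_k$. The map $Z_k\to\widetilde T$ is an immersion for $k\le N$ and a submersion for $k\ge N$.
\item The parity of $k$ depends only on the type. We call it the parity of the type.
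\item If $k\ge N$, then $Z_k$ is connected.
\item If $N=0$ and the type is even, then $Z_0\ne\emptyset$.
\end{enumerate}
\end{Lem}

\begin{proof}
An equation is the same as a $\PP$-bundle with a Riccati foliation and a section, tangent to the foliation exactly at the apparent singularities \cite{DL}, \cite[Section 2]{Ko}. Away from the true poles the foliated bundle depends only on $\rho$. Near a pole it depends only on the germ of the structure. Gluing these fixed parts in all ways gives the universal deformation of \cite{He}, which we lift to rank two. An invariant line would make $\beta$ constant on every second marked point at $\infty$, contrary to (G1).

Conversely, two sections without tangency over a pole give isomorphic germs. Indeed, they are transversals to the same leaf, namely the fibre minus its singular points. So the germs are locally constant in families, and nearby structures differ by moving the branch points, as in \cite[Appendix]{CDF}. The differential of $Z_k\to\widetilde T$ is the coboundary for the inclusion $T_{\PP}(-D)\subset T_{\PP}(-D+\sum q_j)$, where the $q_j$ are the branch points. The larger sheaf has degree $k-N-1$. This gives (1).

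The formula $k=N+1+\deg\cE_t-2\deg\cL$ gives (2). Applied to a subbundle of maximal degree, it gives (4). Over the connected dense open subset of $\widetilde T$ with generic splitting type, $Z_k$ is Zariski open in a projective bundle. For $k\ge N$ this part of $Z_k$ is dense by (1), which gives (3).
\end{proof}

\subsection{Grafting and half-bubbles}\label{surgery}

An arc $e$ from $m$ to $m'$ is \emph{admissible} if it avoids the branch points, ends in the tracts, and is mapped by $f$ diffeomorphically onto the interior of a smoothly embedded closed interval. Cutting along $e$ and inserting a sphere slit along $f(e)$ gives the \emph{grafted} structure $\Gr_e\sigma$. This adds the charge $[e]=[m]+[m']$. Grafting along a horizontal line of a half-plane does not change the structure.

The same insertion along a short path from a point of the tract of $m$ to $m$ creates one branch point and adds the charge $[m]$. We say that a \emph{half-bubble} is attached, and we denote the result by $\sigma+m$. This is a variant of the bubbling of \cite{GKM}. Since tracts are connected, the component of $\sigma+m$ depends only on $m$ and on the component of $\sigma$. Attachments commute. Also, adding a charge $\sum c_m[m]$ changes the parity of a type by $\sum c_m$.

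Take a tract of $m$ over a small disc $\mathbb D$. Slit it from its boundary to an interior point, and cross-glue it with a copy of $\mathbb D$ slit along the image. The new boundary is again an infinite cyclic cover of $\partial\mathbb D$, so we may substitute this surface for the tract. We say that the resulting structure is $\sigma$ \emph{notched} at $m$. The next lemma is an analogue for arcs of the fact that bubbling and debubbling produce graftings \cite{CDF}.

\begin{Lem}\label{slide}
Let $m'$ and $m''$ be the ends of an edge.
\begin{enumerate}
\item The structure $\sigma$ notched at $m'$ is equivalent to $\sigma+m''$.
\item If $e$ is an admissible arc from $m$ to $m'$, then $\sigma+m\sim\Gr_e\sigma+m''$.
\end{enumerate}
\end{Lem}

\begin{proof}
A notching is determined by its critical value in $\mathbb D\setminus\{\beta(m')\}$ and by the gluing of the boundary. A full rotation of $\mathbb D$ shifts the gluing by one sheet. Hence all notchings of $\sigma$ at $m'$ are equivalent. Now lengthen the slit of $\sigma+m$ along $e$ until it enters the tract of $m'$. The result is $\Gr_e\sigma$ notched at $m'$. Taking for $e$ a horizontal line in the half-plane between $m''$ and $m'$ proves (1). Then (2) follows.
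\end{proof}

A \emph{system} is a finite set of disjoint arcs with positive integer multiplicities. It is \emph{balanced} if its total charge is zero. A \emph{circuit} is a system arranged as a cyclic sequence of oriented arcs, in which each arc starts on the circle where the previous one ends, and at a marked point of opposite parity if that circle is even. By pairing the ends on each circle, we can write every balanced system as a sum of circuits.

Let $B$ be a circuit of admissible arcs, and let $m$ lie on a circle met by $B$. By Lemma \ref{slide}, a half-bubble can move by two steps along a circle. So the half-bubble at $m$ can \emph{walk} around $B$ in one of the two directions. It visits an end of each arc and grafts that arc. In particular
\begin{equation}\label{walk}
\sigma+m\sim\Gr_B\sigma+m .
\end{equation}

\begin{Lem}\label{approx}
Consider a sequence of families of boundedly many disjoint arcs with real weights $\ge0$. Assume that on each even circle the alternating sum of the weights at the marked points is bounded. Assume that the weight of some arc $e_n$ tends to infinity. Then, along a subsequence, $e_n$ belongs to a circuit of arcs whose weights tend to infinity.
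\end{Lem}

\begin{proof}
We may assume that the endpoints are independent of $n$ and that each weight is bounded or tends to infinity. Discard the bounded ones. The remaining weight vector is at bounded distance from the rational subspace on which the alternating sums vanish. So that subspace contains a positive vector with even integer entries. This is a balanced system, and we decompose it into circuits.
\end{proof}

\subsection{Cutting}\label{cut}

Take disjoint admissible arcs which form a connected set together with the circles they meet. Cut along them and attach an infinite chain of slit spheres to each new side. By Section \ref{ends} we obtain structures of the kind considered, which we call the \emph{pieces}. Each piece is a disc, possibly containing inner true poles. Its outer circle plays the role of $\infty$, and we call the marked points on that circle \emph{corners}. The pieces inherit (G1) and (G2). In Section 3 a piece may be a disc with two corners and no inner pole, so that $N=-1$. There we only use the critical values as coordinates.

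A path of structures on a piece leaves the upper parts of its half-planes unchanged, by compactness. So it can be carried out in $\sigma$ once the cutting arcs have been grafted often enough. By \eqref{walk}, this costs nothing if the arcs form a circuit and a half-bubble is present on one of its circles.

\subsection{Heights and lunes}

Let $Y$ be the universal cover of a component of $Z_k$, with $k\ge1$. On $Y$ the coordinate $\zeta$ of each half-plane can be chosen continuously. The \emph{height} $h_a$ of an edge $a$ is the least $h$ such that the inverse function $x(\zeta)$ is univalent and omits the true poles on $\{\im\zeta>h\}$.

\begin{Lem}\label{psh}
For an edge $a$ at $\infty$, the function $h_a$ is continuous and plurisubharmonic on $Y$.
\end{Lem}

\begin{proof}
A small motion of the branch points does not affect $\{\im\zeta\ge h_a+\epsilon\}$, so $h_a$ is upper semicontinuous. Normality of univalent functions gives lower semicontinuity.

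Let $U\subset Y$ be a small closed analytic disc, and let $g$ be holomorphic with $h_a<\im g$ on $\partial U$. Put $X(\sigma,\zeta)=x_\sigma(\zeta+g(\sigma))$. This function is holomorphic near $\partial U\times\{\im\zeta>0\}$, and near $U\times\{\zeta\}$ when $\im\zeta$ is large. By Hartogs' theorem it extends to $U\times\{\im\zeta>0\}$. So do $1/(X-t_i)$ and $(\zeta-\zeta')/(X(\sigma,\zeta)-X(\sigma,\zeta'))$. Hence $h_a\le\im g$ on $U$.
\end{proof}

We need the grafting theorem of Ghosh--Gupta \cite[Theorem 1.1 and Sections 2--3]{GG}, which allows apparent singularities. Regard the branch points as punctures, and assume that there are at least three marked points and punctures in all. Then every structure is the grafting of a hyperbolic surface with crown ends along a measured lamination, with an infinite lune on each edge. The leaves that end at a marked point are isolated, and their number is bounded in terms of $S$ and $k$. Such a leaf of weight $w$ gives an embedded lune of angle $w$. If both of its ends are marked points, the circular arcs of this lune are admissible. The total weight entering a puncture is bounded in terms of its exponent.

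Let $w_m$ be the total weight of the interior leaves at $m$, and let $a,a'$ be the edges at $m$. The angle in the tract between the two infinite lunes is $w_m$. The half-plane of $a$ extends at most $\pi/2$ beyond its infinite lune, since it then meets an ideal point of the adjacent maximal disc. Therefore
\begin{equation}\label{cons}
h_a+h_{a'}-w_m\quad\text{varies by at most $\pi$ on $Y$.}
\end{equation}

\section{Removal of apparent singularities}

We first prove a maximum principle and use it to open wide lunes. Cutting along them, we find one half-bubble when $k>\nu/2$. Finally we show that one half-bubble suffices to turn all the other branch points into half-bubbles.

\subsection{A maximum principle}

On a manifold of dimension at least two that admits a strictly plurisubharmonic function, the minimum of two continuous plurisubharmonic functions satisfies the maximum principle on relatively compact open sets. Indeed, it is $1$-plurisubharmonic by S{\l}odkowski \cite{Sl}.

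\begin{Lem}\label{max}
Let $Y$ be a complex manifold and $\Omega$ a component of $\{u>0\}$. Let $G$ be a holomorphic map from a neighbourhood of $\overline\Omega$ to $\{\Delta\ne0\}\subset\C^M$, where $\Delta$ is a polynomial. Assume one of the following:
\begin{itemize}
\item $\dim Y=1$, $u=1$ and $G$ is nonconstant;
\item $\dim Y\ge2$, $u$ is the minimum of two continuous plurisubharmonic functions, and $G$ is an immersion.
\end{itemize}
Assume also:
\begin{itemize}
\item[$(*)$] For each compact $K\subset\{\Delta\ne0\}$ there is $\eta>0$ such that, for $y\in\Omega\cap G^{-1}(K)$, the component $U_y$ of $\Omega\cap\{|G-G(y)|<\eta\}$ containing $y$ is relatively compact in $Y$.
\end{itemize}
Then $u$ or $G$ is unbounded on $\Omega$.
\end{Lem}

\begin{proof}
Suppose both are bounded. Choose $C$ such that $\phi=\log|\Delta\circ G|+|G|^2-C$ is negative on $\Omega$. Choose $\delta>0$ such that $F=u+\delta\phi$ has a positive supremum $s$. On $\{F\ge s/2\}$ the map $G$ takes values in a compact set $K\subset\{\Delta\neq0\}$. Take $y$ with $F(y)>\max(s/2,\,s-\delta\eta^2)$.

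The function $F-\delta|G-G(y)|^2$ differs from $u$ by a pluriharmonic function. So it is at least $F(y)$ at some $y'\in\partial U_y$. Since $F\le0$ on $\partial\Omega$, we have $y'\in\Omega$ and $|G(y')-G(y)|=\eta$. Then $F(y')>s$, a contradiction.
\end{proof}

\subsection{Opening a lune}

An \emph{$L$-lune} is the lune of an interior leaf of weight at least $L$ that joins a marked point at $\infty$ to a marked point.

\begin{Prop}\label{open}
Let $\sigma\in Z_k$ and $L>0$.
\begin{enumerate}
\item If $k\ge2$, then $\sigma$ can be deformed to a structure with an $L$-lune, while the heights at $\infty$ increase by less than a constant $L'$. This constant depends only on $L$, $S$, $k$ and the exponents at the regular poles.
\item If $k\ge1$ and $\nu\ge1$, then $\sigma$ can be deformed to a structure with an $L$-lune.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix consecutive edges $a,a'$ at $\infty$. Take a structure in $Y$ and a base point $\zeta_0$ with $\im\zeta_0>h_a$. Put $w=e^{\zeta-\zeta_0}-1$. In this proof only, normalize the global coordinate by $x=1/w+O(w)$. Let $G$ be the list of the positions of all poles, true or apparent, and of the coefficients of the numerator of $Q$. Let $\Delta$ be the product of the differences of the poles and of the values of the numerator at the irregular poles. The map $G$ is bounded on $\{\im\zeta_0\ge h_a+1\}$, by the Koebe and Nehari estimates for $x$ on $|w|<1/2$.

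The pole orders, the regular exponents and the apparency conditions define a closed subvariety $V$ of $\{\Delta\ne0\}$ that contains the image of $G$. Moving the critical values and the base point gives holomorphic vector fields on $V$. A linear combination of them changes $Q$ by a multiple of
\[
\xi Q'+2\xi'Q-\xi'''/2 ,
\]
where $\xi$ is a rational vector field with at most simple poles at the branch points. The residues of $\xi$ give the motion of the critical values. At the base point $\xi=c\,\partial_\zeta+O(w^3)$, where $c$ gives the motion of $\zeta_0$.

If the change of $Q$ vanishes, then $\xi=c\,\partial_\zeta$, because both solve the same third order equation with the same $2$-jet. If $\nu\ge1$, then $\partial_\zeta$ is not single-valued by (G1), so $c=0$. Thus $G$ is an immersion for fixed $\zeta_0$, and also for variable $\zeta_0$ when $\nu\ge1$. The same computation applies at every point of $V$ when $\zeta_0$ is fixed. When $\zeta_0$ varies, it applies outside the set $V_0\subset V$ on which $\partial_\zeta$ is rational. On compact sets where the vector fields are independent, their flow boxes have uniform size, and this gives $(*)$.

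(1) Normalize all heights at $\infty$ to vanish at $\sigma$. Let $\Omega_0$ be the component containing $\sigma$ of the set where they are all less than $L'$. Suppose that no structure in $\Omega_0$ has an $L$-lune. By \eqref{cons}, the sum of two consecutive heights is bounded in absolute value on $\Omega_0$ by a constant $\Lambda$ that is independent of $L'$. Take $L'=r\Lambda+2$ and
\[
u=1+\min(h_a,h_{a'}) .
\]
Let $\Omega$ be the component of $\{u>0\}$ containing $\sigma$. On $\Omega\cap\Omega_0$ all heights at $\infty$ are at most $r\Lambda+1$, so $\Omega\subset\Omega_0$. With $\zeta_0=i(L'+1)$, both $u$ and $G$ are bounded on $\Omega$. This contradicts Lemma \ref{max}.

(2) By (1) we may assume $k=1$. If $\partial_\zeta$ is rational, then $d\zeta$ is a rational $1$-form whose only zero is the branch point. Its poles then have total order three. So $V_0$ is empty, except when $r=2$, $\nu=1$ and $t_1$ is regular. In that case $N=0$. The exponents at $t_1$ and $\infty$ then decide whether the equation is reducible, and they are constant on $Y$. So $V_0$ is again disjoint from the closure of the image of $G$ in $V$.

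Suppose that no structure in $Y$ has an $L$-lune. Then $h_a+h_{a'}\le\Lambda$ on $Y$ for some $\Lambda$. On $Y\times\C$ put
\[
u=\min(1,\ \im\zeta_0+h_{a'}-\Lambda-1).
\]
Where $u\ge0$ we have $\im\zeta_0\ge h_a+1$. So $u$ and $G$ are bounded there, which contradicts Lemma \ref{max}.
\end{proof}

\subsection{The first half-bubble}

Two paths from a branch point are \emph{twins} if they have the same image under $f$. If they are simple and disjoint, cutting and cross-gluing moves the branch point along them \cite{CDF}. We use straight twins, as in the isoperiodic deformation of translation surfaces.

\begin{Lem}\label{cyclic}
Assume $k=1$, $\nu\le1$ and (G2). Then every $\sigma\in Z_1$ can be deformed to a structure that is notched or has a half-bubble. The heights increase by at most an absolute constant.
\end{Lem}

\begin{proof}
Let $v$ be the branch point. If $\nu=0$, normalize $f$ so that its asymptotic and critical values are finite. Take the largest disc centred at $f(v)$ over which the component of $v$ is a double cover. Its boundary contains a marked point. We use the twin radii in that direction.

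If $\nu=1$, normalize the monodromy to be $f\mapsto\lambda f$. By (G2), $\lambda$ is not real and positive. By (G1), no asymptotic value is $0$ or $\infty$, and we may assume the same for $f(v)$. The form $df/f$ defines a translation structure. The marked points are cone points of infinite angle at finite distance. The ordinary preimages of $0$ and $\infty$ are cylinder ends of vertical circumference $2\pi$.

We claim that some straight segment from $v$ to a marked point has vertical extent at most $2\pi$. Suppose not. A horizontal trajectory is mapped by $f$ into a ray, so it cannot go high into a half-plane. No simple closed curve has a nonzero real period, and the surface is planar. By the Poincar\'e--Bendixson theorem, each of the four horizontal separatrices from $v$ therefore ends at a pole of $df/f$.

Two adjacent separatrices border a horizontal strip. Since $f$ tends to $0$ at one end and to $\infty$ at the other, at least one end is an ordinary cylinder end. So the strip meets a cone point before its width exceeds $2\pi$. By assumption this point is $v$. The four closed strips then form an open and closed subset that contains no marked point in its completion. This is absurd, and the claim follows.

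After a small motion of $v$, the direction of the segment is not that of a nonzero period. So its twin does not return to $v$. The twins are simple and disjoint, being parallel trajectories. We stop them when the first one reaches a marked point.

In both cases, the image of the twins is a segment or a logarithmic spiral with at most one turn. Its winding about any point is bounded. So the twins rise at most a constant above each height. Move $v$ almost to their ends. If one twin ends at an ordinary point, we obtain a notched structure. Otherwise the twins form an arc with equal asymptotic values, which is a null-homotopic loop by (G1). Gluing the two sides of the disc that it bounds gives a cover of $\PP$ branched over at most one point. So this disc is a slit sphere, and we obtain a half-bubble.
\end{proof}

\begin{Prop}\label{first}
Assume (G2) and $k>\nu/2$. Every $\sigma\in Z_k$ is equivalent to some $\sigma'+m$.
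\end{Prop}

\begin{proof}
As long as some piece has at least two branch points, apply Proposition \ref{open}(1) to it, with a constant $L_j$ at the $j$-th step. Then cut along the middle arc of the lune. The arcs are essential in $S$ punctured at the branch points, and each cut simplifies the piece. So the number of steps is bounded, and finitely many kinds of pieces occur.

We choose $L_1\gg L_2\gg\cdots$, starting from the last, so that $L_j/4$ exceeds the total increase of heights in all later steps and in Lemma \ref{cyclic}. Then no later deformation reaches the $j$-th cutting arc. Hence all the deformations can be carried out in $\sigma$ without grafting.

At the end, $k$ different pieces contain one branch point each. They contain at most $\nu$ inner true poles in all. Since $k>\nu/2$, one of them contains at most one. We apply Lemma \ref{cyclic} to that piece, and then Lemma \ref{slide}(1) to the whole structure.
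\end{proof}

\subsection{The remaining branch points}

\begin{Prop}\label{rest}
Let $\sigma\in Z_k$ and let $m$ be a marked point at $\infty$. Then
\[
\sigma+m\sim\sigma_0+m_0+\dots+m_k ,
\]
where $\sigma_0$ is unbranched and all $m_j$ are marked points at $\infty$.
\end{Prop}

\begin{proof}
It suffices to show, for $k\ge1$, that $\sigma+m\sim\sigma'+m'+m''$ with $m',m''$ at $\infty$. We use induction on the number of arcs in a triangulation of $S$ punctured at the branch points. If $\nu=0$, we apply Proposition \ref{first}.

If $\nu\ge1$, Proposition \ref{open}(2) gives structures in $Y$ with $L$-lunes for $L\to\infty$. By \eqref{cons}, the alternating sum of the $w_m$ on each even circle is bounded on $Y$. The weights entering the punctures are bounded too. By Lemma \ref{approx}, we may therefore assume that $\sigma$ has a circuit $B$ of admissible arcs which meets the circle at $\infty$ and consists of interior leaves.

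Cut along $B$ and choose a piece containing a branch point. Walk the half-bubble around $B$ many times, and then to a corner of that piece. Apply the induction hypothesis there, as allowed by Section \ref{cut}. Finally walk both half-bubbles along $B$ to $\infty$.
\end{proof}

\section{Connectedness and irreducibility}

We construct structures with prescribed admissible arcs, and we show that a half-bubble can always be used to create a circuit. Then we compare different circuits and prove the main theorems. In this section the arcs of a system are essential in $S$ and pairwise non-isotopic, unless stated otherwise. A structure \emph{carries} a system if it has disjoint admissible arcs in these isotopy classes.

\subsection{Existence of unbranched structures}

Label the marked points at $\infty$ cyclically as $m_j$, $j\in\Z/r$. If $N\ge1$, there is a nonempty balanced system:
\begin{itemize}
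\item if $r\ge5$, the arc from $m_0$ to $m_3$ along the boundary;
\item if $\nu\ge2$, or $\nu=1$ and $r\ge3$, an arc from $m_0$ to $m_1$ that encloses $t_1$;
\item if $t_1$ is irregular, two arcs joining the ends of an edge at $\infty$ to the ends of an edge at $t_1$.
\end{itemize}

\begin{Prop}\label{exist}
For each even type and each balanced system $B$, some unbranched structure of that type carries $B$.
\end{Prop}

\begin{proof}
We use induction on the number of arcs in a triangulation of $S$. By Lemma \ref{conn}(4) and the list above, we may assume $B\neq\emptyset$. Cut along a connected component $B_0$ of $B$. On each piece, choose an unbranched structure that has the required germs at the inner poles and carries the remaining arcs. Truncate the half-planes high up and glue. The type of the result is off by an even charge supported on the circles met by $B_0$.

After grafting a large multiple of $B_0$, we may change the number of spheres on each arc of $B_0$ by any given integer. Since $B_0$ is connected, this reduces the error to $2j[m]$ for one marked point $m$. Take a piece with a corner $\kappa$ at $m$. By induction we may replace its structure by one whose charge differs by $-2j[\kappa]$. Regluing along the corresponding half-planes removes the error.
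\end{proof}

\subsection{Large values of the deformation parameters}

We use the trajectory structure of quadratic differentials \cite{St}, \cite[Section 3]{BS}. Suppose that a differential has a pole of order at least three and a finite critical point. For all but countably many directions, the trajectories then decompose the sphere into finitely many strips and half-planes. Each boundary line contains exactly one critical point. The total width entering a double pole is bounded in terms of its residue.

\begin{Prop}\label{wkb}
Let $N\ge1$. Every $\sigma\in Z_1$ is equivalent to a structure that carries a circuit meeting the circle at $\infty$.
\end{Prop}

\begin{proof}
\emph{Step 1: a normal form.} This is a variant of the normal form in \cite{DL,Ko}. At the branch point $q$ we have
\[
Q=\tfrac34(x-q)^{-2}+p(x-q)^{-1}+p^2+O(x-q).
\]
Put $P=\prod(x-t_i)^{n_i}$, $b=pP(q)$ and $d=\deg P+r/2-1$, so that $N<d\le N+1$. For $R\ge1$ write
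\begin{equation}\label{nf}
Q=\frac{W}{P^2}+\frac{3}{4(x-q)^2}+\frac{b\,E^N}{P\cdot(x-q)},\qquad E(x)=\frac{R^2+x\bar q}{R^2+|q|^2}.
\end{equation}
Here $W$ is a monic polynomial of degree $2d$, and $W/P^2$ has the same irregular parts as $Q$. By continuity we can choose $R$ equal to the maximum of $1$, the $|t_i|$ and the moduli of the roots of $W$.

The apparency condition reads $b^2=W(q)+b\,(NE'P-P')(q)$. Hence $|b|\le C\max(R,|q|)^d$. So the last term of \eqref{nf} is
\begin{equation}\label{est}
O\Big(|x|^{r/2-2}+\frac{|x|^{r/2-1}}{|x-q|}\Big),
\end{equation}
uniformly where $x/R$ stays away from $0$ and from the $t_i/R$.

\emph{Step 2: $R$ is unbounded on the component of $\sigma$.} By Lemma \ref{conn}, $Z_1$ is Zariski open in the space of nonzero maps, up to scalars, from a fixed line bundle to the $\cE_t$. That space is proper over $\widetilde T$. By Remmert's theorem, the component of $\sigma$ therefore maps densely into a closed analytic curve in $\widetilde T$.

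Put $\Pi=\prod_{i<j}(t_i-t_j)$. Let $G$ consist of the $t_i$ and of the Laurent coefficients of the irregular parts, each multiplied by a high power of $\Pi$. Then $G$ identifies $T$ with a set $\{\Delta\ne0\}$, and $G$ is bounded when $R$ is bounded. Condition $(*)$ holds on the normalization of the curve, because the curve is closed and $\widetilde T\to T$ is a covering. Lemma \ref{max} gives a sequence $Q_n$ with $R_n\to\infty$.

By \eqref{est}, along a subsequence $R_n^{2-r}Q_n(R_nx)$ converges off a finite set to a rational function $\hat Q=\hat W/\hat P^2$. We count the limits of the $t_i/R_n$ among its critical points. One critical point has modulus $1$. By the normalization of $x$ there are therefore at least two in $\C$. Fix a direction within $\pi/4$ of the horizontal that is generic for $\hat Q$ and for all $Q_n$.

\emph{Step 3: wide strips give admissible arcs.} A sufficiently wide embedded flat strip of $Q_n$ ends at marked points. In the coordinate $z=\int\sqrt{Q_n}\,dx$ the equation becomes $Y''=(1+s)Y$ with $s=-\frac12\{x,z\}$. Since $x(z)$ is univalent, $s$ is uniformly small on the middle half of the strip. There we solve
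\[
\eta(z)=\int_{-\infty}^ze^{-2(z-z')}(s-\eta^2)(z')\,dz'
\]
by contraction, and likewise from the other end. This gives solutions $Y_\pm$, each recessive at one end, with $Y_\pm'/Y_\pm$ close to $\pm1$. So $|Y_+/Y_-|$ increases from $0$ to $\infty$ along the middle line. After straightening its ends inside the tracts, the middle line is an admissible arc. Disjoint strips give disjoint arcs.

\emph{Step 4: some wide strip is essential.} Since $\hat Q$ has two critical points in $\C$, it has a strip $\Sigma$ with an end at $\infty$. Let $I$ be a segment crossing $\Sigma$ near that end. Its rescaled copy, also denoted by $I$, has transverse measure of order $R_n^{r/2}$ for $Q_n$.

By \eqref{est}, $Q_n/x^{r-2}$ is close to $1$ for $|x|\ge CR_n$, except possibly in a disc about $q$. This disc has bounded flat perimeter and contains exactly two zeros. So, apart from a set of bounded measure, the trajectory through a point of $I$ goes directly out to $\infty$. Each trajectory contains at most two such points, and the number of strips and half-planes is bounded. Hence some trajectory $\gamma$ through $I$ misses the disc and is the middle line of an embedded flat strip of width at least $cR_n^{r/2}$. By Step 3, it is not null-homotopic.

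Suppose that $\gamma$ is homotopic to an edge. Then it cuts off a disc $\Omega$ without true poles. By Teichm\"uller's lemma \cite[Theorem 14.1]{St}, $\Omega$ contains two zeros of $Q_n$ if $q\in\Omega$, and none otherwise.

The trajectory $\gamma$ crosses $I$ once or twice. If it crosses twice, both of its ends go to the same marked point, and the part of $I$ between the crossings lies outside $\Omega$. In either case $\Omega$ contains an end of $I$. In the limit, the wide strip keeps $\gamma$ away from $q$, from the critical points and from the sides of $\Sigma$. So $\Omega$ contains a fixed neighbourhood of the critical point on one side of $\Sigma$. Thus $\Omega$ contains a true pole, or a zero other than the two that accompany $q$. This is a contradiction.

\emph{Step 5.} At an even circle, the alternating sum of the widths of the strips is a component of $\oint\sqrt{Q_n}\,dx$. This period is fixed by the type. Lemma \ref{approx} gives a circuit of wide strips containing the strip of $\gamma$. We apply Step 3, omit the arcs homotopic to edges, and keep one admissible arc in each isotopy class.
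\end{proof}

\subsection{Comparison of circuits}

The next proof is a two-ended version of Hatcher's surgery of arcs \cite{Ha}.

\begin{Lem}\label{chain}
If $N\ge3$, any two circuits are joined by a finite chain of circuits in which consecutive members are disjoint up to isotopy.
\end{Lem}

\begin{proof}
Relabel the poles so that $r$ is maximal. If $r\ge5$, let $\alpha$ be the arc from $m_0$ to $m_3$ along the boundary. Otherwise let $\alpha$ run from $m_0$ to $m_1$ around $t_1$. Every nonempty balanced system contains a circuit. So it suffices to join each such system $B$ to $\alpha$ through nonempty balanced systems.

Put $B$ in minimal position with $\alpha$. If they cross exactly once, double $B$. Cut $B$ at the first crossing along $\alpha$ and lead both free ends along $\alpha$ to its initial point. Do the same at the last crossing with the terminal point. Discard the inessential arcs. The new system is disjoint from $B$ and crosses $\alpha$ fewer times. It is balanced, since we added $2[\alpha]=0$ and the discarded arcs have zero charge. Indeed, a null loop can occur only if the ends of $\alpha$ coincide, that is, if $r=1$. It remains to keep the system nonempty.

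Let $r\ge5$. The only arcs that can disappear completely are the arcs $(m_{-1},m_1)$ and $(m_2,m_4)$ along the boundary. New arcs end at $m_0$ or $m_3$, so they differ from these two. Hence the system stays nonempty if $B$ contains any other arc. If it does not, we first pass to the arc $(m_1,m_4)$ along the boundary.

Let $r\le4$. An arc that is not homotopic into the circle at $\infty$ always leaves a part with the same property. So we may assume that $B$ has no such arc. If $\nu\ge2$, take an arc of $B$ that borders the piece containing all the $t_i$. Replace one copy of it by a parallel arc passing on the other side of $t_1$. If $\nu=1$, then $r_1\in\{3,4\}$ because $N\ge3$. We pass to the balanced arc that runs along $r_1-1$ edges at $t_1$. In both cases we obtain an arc of the required kind.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

Theorem \ref{A} follows from Theorem \ref{B} and Proposition \ref{first}. We prove Theorem \ref{B} by induction on the number of arcs in a triangulation of $S$. For $N\le2$ it follows from Lemma \ref{conn}(3), so let $N\ge3$. For a circuit $B$, let $Z_k(B)$ be the set of $\sigma+m\in Z_k$ such that $\sigma$ carries $B$ and $m$ lies on a circle met by $B$.

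\emph{Step 1: $Z_k(B)$ lies in one component.} Cut along $B$ and apply Proposition \ref{rest} in the pieces, using Section \ref{cut}. We see that each element of $Z_k(B)$ is equivalent to an unbranched structure carrying $B$, with $k$ half-bubbles at corners. A half-bubble can slide to any other corner at the same marked point.

The following move is also possible. Move a half-bubble from a corner $\kappa$ to a corner $\kappa'$ of the same piece, and replace the unbranched structure on that piece by any other whose charge differs by $[\kappa]-[\kappa']$. Such structures exist by Proposition \ref{exist}. To perform the move, walk a second half-bubble along $B$ to the piece, apply the induction hypothesis there with $k=2$, and let the second half-bubble finish its walk. The only other changes are in the numbers of spheres along $B$.

Take two configurations of this form, and use the move to put their half-bubbles at the same corners. Their unbranched parts $\sigma_0,\sigma_0'$ now have the same type. Compare them piece by piece as in Section \ref{ends}. Identify the half-planes compatibly with the gluings along $B$ and with the isomorphisms of germs. We obtain integers $c_\kappa$ at the corners whose sum at each marked point is zero.

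The sum over each piece is even, because both structures on it are unbranched. Shifting the identifications on the two sides of an arc transfers $2$ from one piece to the other. So we may assume that all these sums vanish. Then $c$ is a cycle in the connected graph whose vertices are the pieces and the marked points on the circles of $B$, and whose edges are the corners. Send a half-bubble along a closed path that represents this cycle and visits every piece. By the move, this makes the pieces of $\sigma_0$ equal to those of $\sigma_0'$.

Now $\sigma_0$ and $\sigma_0'$ differ only in the numbers of spheres along $B$, by an integer vector $n$ of charge zero. For large $M$, the system $n+MB$ is a sum of circuits $C$ made of arcs of $B$. A half-bubble walking around $B$ can make a detour around any such $C$. So grafting along $C$ does not change the component, by \eqref{walk}. Since $\Gr_{MB}\sigma_0'=\Gr_{n+MB}\sigma_0$, Step 1 follows.

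\emph{Step 2: the component does not depend on $B$.} Let $B,B'$ be disjoint circuits. Choose $k$ marked points, including one on a circle of $B$ and one on a circle of $B'$. By Proposition \ref{exist}, there is an unbranched structure carrying $B+B'$ which lies in $Z_k$ after we attach half-bubbles at these points. So $Z_k(B)\cap Z_k(B')\ne\emptyset$. Now apply Lemma \ref{chain}.

\emph{Step 3.} Let $\sigma+m\in Z_k$, and regard the pole of $m$ as $\infty$. By Proposition \ref{rest}, $\sigma+m$ is equivalent to a structure with one branch point, to which $k-1\ge1$ half-bubbles are attached at $\infty$. Applying Proposition \ref{wkb} to that structure, we reach some $Z_k(B)$. \qed

\subsection{Proof of Theorem \ref{C}}

The projectivized family is that of Lemma \ref{conn}, for a type with the parity of $N-1$. We always have $\nu\le N+1$. So the hypotheses give $N-1\ge2$ and $N-1>\nu/2$. Thus $Z_{N-1}$ is connected by Theorem \ref{A}. It is nonempty, by Proposition \ref{exist} and the attachment of half-bubbles.

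A point $t$ lies in $\Theta$ exactly when $\cE_t$ has a subbundle $\cL$ of positive degree. This subbundle is unique, and $\varphi_\cL$ has at most $N-1$ zeros. Stratify $\Theta$ by $\deg\cL$, by the multiplicities of these zeros, and by the order of vanishing at each true pole.

On a stratum, elementary transformations along $\cL$ remove the zeros at the true poles. As in Lemma \ref{conn}, the germs of the structure at the poles are then locally constant. So $t$ is locally determined by the critical values at the other zeros. Hence the dimension of a stratum is at most the number of distinct zeros outside $D$.

It follows that $\Theta$ is a hypersurface, and that the complement in $\Theta$ of the image of $Z_{N-1}$ has dimension at most $N-2$. So $\Theta$ is the closure of the image of a connected manifold, and it is irreducible.

On this image $\cE_t\cong\mathcal O(1)\oplus\mathcal O(-1)$. Up to a nonzero factor, $d\tau$ is the obstruction to deforming $\cL$. This obstruction is the map
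\[
H^1(T_{\PP}(-D))\longrightarrow H^1(\mathcal Hom(\cL,\cE_t/\cL))\cong\C
\]
induced by $\varphi_\cL$; compare \cite{BHH}. It is surjective because $\varphi_\cL$ has torsion cokernel. So $\tau$ vanishes to order one along $\Theta$, and in any factorization of $\tau$ one factor has no zeros. \qed

\section{Examples}

\subsection{Three double poles}

Let $D=2\cdot0+2\cdot1+2\cdot\infty$, as in \cite[Section 5.1]{Ko}. Then $\nu=2$ and $N=3$. Under (G1) and (G2), the equations with two apparent singularities and given monodromy data and type form a connected surface. The tau function of the corresponding solution is irreducible on $\widetilde T\cong\C^3$. The same holds when some of the three poles are ramified.

\subsection{One double pole and $\nu$ simple poles}

Let $D=t_1+\dots+t_\nu+2\cdot\infty$. This is the first confluence of the classical Garnier system, and $N=\nu-1$. Lemma \ref{conn} gives connectedness only for $k\ge\nu-1$, while Theorem \ref{A} gives it for all $k\ge2$ with $k>\nu/2$. The tau function of a generic solution is irreducible for $\nu\ge5$. Among the irregular Garnier systems with $N\ge3$, only this divisor with $\nu=4$ is left open by Theorem \ref{C}.

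\begin{thebibliography}{99}
\bibitem{AB} D. Allegretti and T. Bridgeland, \emph{The monodromy of meromorphic projective structures}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1802.02505.
\bibitem{Ba} S. Baba, \emph{$2\pi$-grafting and complex projective structures with generic holonomy}, Geom. Funct. Anal. 27 (2017).
\bibitem{BHH} I. Biswas, V. Heu and J. Hurtubise, \emph{Isomonodromic deformations of irregular connections and stability of bundles}, arXiv:1608.00780.
\bibitem{BS} T. Bridgeland and I. Smith, \emph{Quadratic differentials as stability conditions}, Publ. Math. IH\'ES 121 (2015).
\bibitem{CDF} G. Calsamiglia, B. Deroin and S. Francaviglia, \emph{Branched projective structures with Fuchsian holonomy}, Geom. Topol. 18 (2014); arXiv:1203.6038.
\bibitem{DL} K. Diarra and F. Loray, \emph{Normal forms for rank two linear irregular differential equations and moduli spaces}, Period. Math. Hungar. 84 (2022).
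\bibitem{DFT} D. Dinh, T. Figiel and J. Teschner, \emph{Stratification of opers with apparent singularities and isomonodromic bubbling}, arXiv:2610.22326.
\bibitem{El} G. Elfving, \emph{\"Uber eine Klasse von Riemannschen Fl\"achen und ihre Uniformisierung}, Acta Soc. Sci. Fenn. (N.S.) 2 (1934).
\bibitem{EG} A. Eremenko and A. Gabrielov, \emph{Analytic continuation of eigenvalues of a quartic oscillator}, Comm. Math. Phys. 287 (2009).
\bibitem{GKM} D. Gallo, M. Kapovich and A. Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. 151 (2000).
\bibitem{GG} S. Ghosh and S. Gupta, \emph{Meromorphic projective structures: signed spaces, grafting and monodromy}, arXiv:2311.14299.
\bibitem{GM} S. Gupta and M. Mj, \emph{Meromorphic projective structures, grafting and the monodromy map}, Adv. Math. 383 (2021); arXiv:1904.03804.
\bibitem{Ha} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991).
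\bibitem{He} V. Heu, \emph{Universal isomonodromic deformations of meromorphic rank 2 connections on curves}, Ann. Inst. Fourier 60 (2010).
\bibitem{JMU} M. Jimbo, T. Miwa and K. Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I}, Physica D 2 (1981).
\bibitem{Ko} A. Komyo, \emph{Description of generalized isomonodromic deformations of rank two linear differential equations using apparent singularities}, arXiv preprint, 2020.
\bibitem{Ma} B. Malgrange, \emph{Sur les d\'eformations isomonodromiques I, II}, in Math\'ematique et Physique, Progr. Math. 37, Birkh\"auser, 1983.
\bibitem{Ne} R. Nevanlinna, \emph{\"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten}, Acta Math. 58 (1932).
\bibitem{Pa} J. Palmer, \emph{Zeros of the Jimbo, Miwa, Ueno tau function}, J. Math. Phys. 40 (1999).
\bibitem{Sl} Z. S{\l}odkowski, \emph{The Bremermann--Dirichlet problem for $q$-plurisubharmonic functions}, Ann. Scuola Norm. Sup. Pisa (4) 11 (1984).
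\bibitem{St} K. Strebel, \emph{Quadratic differentials}, Springer, 1984.
\end{thebibliography}

\end{document}
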